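\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand\eps{\varepsilon}

\title{Sharp thresholds for Avoider-Enforcer star games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In the $(1:b)$ Avoider-Enforcer $k$-star game on $K_n$, Avoider wants to keep his maximum degree below $k$. Grzesik, Mikala\v cki, Nagy, Naor, Patk\'os and Skerman found the order of magnitude of the three threshold biases of this game for constant $k$. They asked for the leading constants, and for the behaviour when $\omega(1)=k=O(\log n)$. We determine all three thresholds asymptotically for $3\le k=o(\log n)$, and up to an absolute constant factor for all $3\le k<n/2$. For logarithmic $k$ below $\log_2n$ the thresholds descend through the integer multiples of $n$, and for $7\log_2n\le k=o(n)$ they agree asymptotically with the random graph prediction.
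\end{abstract}

\section{Introduction}

Let $b$ be a positive integer and let $H$ be a graph. In the $(1:b)$ Avoider-Enforcer $H$-game, two players take turns claiming edges of $K_n$ until none is left. Avoider starts, and he loses if his final graph contains a copy of $H$. Under the \emph{strict} rules a move consists of exactly one edge for Avoider and exactly $b$ edges for Enforcer. Under the \emph{monotone} rules, introduced in \cite{HKSS}, it consists of at least one and at least $b$ edges, respectively. A player who finds too few edges takes all of them.

The monotone game has a single \emph{threshold bias} $f^{mon}$, the largest $b$ for which Enforcer wins. In the strict game the winner may change many times as $b$ grows, so two thresholds are used \cite{HKS}. The \emph{lower threshold} $f^-$ is the largest integer such that Enforcer wins for all $b\le f^-$, and the \emph{upper threshold} $f^+$ is the largest $b$ for which he wins. We write $f^{mon}_k,f^-_k,f^+_k$ for the thresholds of the \emph{$k$-star game}, in which $H=K_{1,k}$.

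Hefetz, Krivelevich, Stojakovi\'c and Szab\'o \cite{HKSS} treated the case $k=2$. Grzesik, Mikala\v cki, Nagy, Naor, Patk\'os and Skerman \cite{stars} proved that for constant $k\ge3$ and large $n$,
\[
\frac25\le \frac{f^{mon}_k}{n^{k/(k-1)}}\le2,\qquad
\frac15\le \frac{f^+_k}{n^{k/(k-1)}}\le2,\qquad
\frac12\le \frac{f^-_k}{n^{(k+1)/k}}\le2 .
\]
They remarked that $2$ can be replaced by $1+\eps$, and asked for the true constants. For $k=\omega(\log n)$ they deduced $f^\pm_k=(1+o(1))n/k$ from a discrepancy theorem of Beck \cite{Be}, leaving the range $\omega(1)=k=O(\log n)$ as a second open problem.

Bednarska-Bzd\c ega \cite{MBed} gave bounds for every fixed $H$. Later Bednarska-Bzd\c ega, Ben-Eliezer, Gishboliner and Tran \cite{BBGT} found the order of $f^-$ for all fixed trees and unicyclic graphs. These results involve unspecified constants depending on $H$, and do not address the two problems.

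Our first theorem solves the first problem. It also allows $k$ to grow.

\begin{theorem}\label{thm:small}
If $3\le k=o(\log n)$, and in particular if $k\ge3$ is constant, then
\begin{enumerate}[(i)]
\item $f^{mon}_k=(1+o(1))\left(\frac12+\frac1{k(k-1)}\right)^{\frac1{k-1}}n^{\frac k{k-1}}$;
\item $f^{+}_k=(1+o(1))\left(\frac12+\frac1{k(k-1)}\right)^{\frac1{k-1}}n^{\frac k{k-1}}$;
\item $f^{-}_k=(1+o(1))\left(\frac12+\frac1{k(k+1)}\right)^{\frac1{k}}n^{\frac{k+1}k}$.
\end{enumerate}
\end{theorem}

For larger stars, put $K=k-\log_2n$, and let $\mu=\mu(n,k)$ be the unique solution in $(0,k)$ of
\[
k\ln(k/\mu)-k+\mu=\ln n .
\]

\begin{theorem}\label{thm:large}
Let $k=o(n)$, and let $f$ be any of $f^{mon}_k,f^+_k,f^-_k$.
\begin{enumerate}[(i)]
\item If $q$ is a fixed positive integer and $\log_{q+2}n+\omega(1)\le k\le\log_{q+1}n-\omega(1)$, then $f=(q+o(1))n$.
\item If $K\to\infty$, then $(1-o(1))n/K\le f\le(2+o(1))n/K$. If in addition $k\le\frac32\log_2n$, then $f^{mon}_k=(2+o(1))n/K$.
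\item If $k\ge7\log_2n$, then $f=(1+o(1))n/\mu$.
\end{enumerate}
\end{theorem}

Since $\mu=(1+o(1))K$ when $k=\omega(\log n)$, both constants in (ii) are attained. Together the two theorems give the order of magnitude throughout, including the whole range left open in \cite{stars}.

\begin{corollary}\label{cor:order}
For large $n$ and all $3\le k<n/2$, with absolute implied constants,
\[
f^{mon}_k,\ f^+_k=\Theta\left(\frac{n^{k/(k-1)}}{\max\{1,k-\log_2n\}}\right),\qquad
f^-_k=\Theta\left(\frac{n^{(k+1)/k}}{\max\{1,k-\log_2n\}}\right).
\]
\end{corollary}

The \emph{random graph intuition}, which goes back to \cite{CE}, predicts the outcome of a $(1:b)$ game from $G(n,\frac1{b+1})$. For $\Omega(\log n)=k=o(n)$, vertices of degree $k$ appear in $G(n,p)$ at $p=(1+o(1))\mu/n$ (see \cite{Boll}). So the prediction is asymptotically exact in part (iii) of Theorem~\ref{thm:large}, whereas in part (i) it is wrong by a factor of order $\log n$. The Waiter-Client version behaves differently: Krivelevich and Trumer \cite{KT} showed that at linear bias its maximum degree is $(1+o(1))\ln n/\ln\ln n$, as in the random graph.

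Our strategies use the potential method of Erd\H os and Selfridge \cite{ES}, which was applied on Avoider's side in \cite{HKS,MBed}. Two of Enforcer's ideas, growing a clique and abandoning the vertices of least degree, come from \cite{stars}. Games on disjoint boxes were studied in \cite{CE,FKN}. Weights given by the probabilities of an auxiliary random process appear in Spencer's tenure and liar games \cite{Sp} and in \cite{KT}.

Section~\ref{sec:prel} fixes notation. The upper bounds are proved in Section~\ref{sec:av} and the lower bounds in Section~\ref{sec:enf}. In Section~\ref{sec:order} we deduce Corollary~\ref{cor:order}, and in Section~\ref{sec:rem} we list the cases in which the leading constant is still unknown.

\section{Preliminaries}\label{sec:prel}

An unclaimed edge is \emph{free}, and $F$ is the current set of free edges. A \emph{step} is the claiming of one edge, and a \emph{round} is a move of Avoider together with Enforcer's next move. We write $d(v)$ for the current degree of $v$ in Avoider's graph, $x(v)$ for the number of free edges at $v$, and $d_B(v)$ for the degree of $v$ in an edge set $B$. A \emph{threat} is a free edge at a vertex with $d(v)=k-1$. Put $t_+=\max\{t,0\}$ and
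\[
\gamma_\ell=\frac12+\frac1{\ell(\ell+1)},\qquad \beta_\ell=\left(\gamma_\ell\, n^{\ell+1}\right)^{1/\ell}.
\]
Theorem~\ref{thm:small} says that $f^{mon}_k\sim f^+_k\sim\beta_{k-1}$ and $f^-_k\sim\beta_k$. Throughout, $\eps>0$ is a small constant and $n$ is large. When proving asymptotic statements we pass to subsequences freely.

Let $r=r(n,b)\in\{1,\dots,b+1\}$ be congruent to $\binom n2$ modulo $b+1$. In the strict game exactly $r$ edges are free before Avoider's last move.

\begin{observation}\label{obs:win}
Enforcer wins
\begin{enumerate}[(i)]
\item the strict game, if at one of his turns there are at least $r$ threats;
\item the monotone game, if at one of his turns there is a threat and $|F|>b$;
\item both games, if $(n-1)/(b+1)>k-1$.
\end{enumerate}
\end{observation}

\begin{proof}
In (i) he takes threats only when nothing else is free. In (ii) he takes everything except one threat. In (iii) he takes exactly $b$ edges per move, so that Avoider's final average degree exceeds $k-1$.
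\end{proof}

The next fact is a variant of Facts 2.1 and 2.2 of \cite{stars}.

\begin{fact}\label{fact:rem}
Let $\omega(n)=B=o(n^2)$ and let $t$ be an integer with $0\le t\le(1-\Omega(1))B$. There is an integer $b=(1+o(1))B$ with $t<r(n,b)\le t+o(n)$.
\end{fact}

\begin{proof}
Put $N=\binom n2$, $M=\lceil N/B\rceil=o(n)$ and $b+1=\lfloor(N-t-1)/M\rfloor$. Then $b\sim B$ and $t<N-M(b+1)\le t+M\le b+1$.
\end{proof}

\begin{fact}\label{fact:own}
In a graph with $e$ edges one can call one end of each edge its \emph{owner} and the other its \emph{tail}, so that each vertex is the tail of at most $\sqrt{2e}$ edges.
\end{fact}

\begin{proof}
Let the end of larger degree be the owner, breaking ties arbitrarily. The tail of $s$ edges has $s$ neighbours of degree at least $s$, so $s^2\le2e$.
\end{proof}

\section{Avoider's strategies}\label{sec:av}

In this section Avoider always claims one edge per move, and we only use that Enforcer claims at least $b$ edges or ends the game. Each strategy therefore works under both sets of rules, and against every bias larger than $b$.

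We will give vertices non-negative \emph{prices} $\pi(v)$. The price of an edge is the sum of the prices of its ends. If $W$ is the least price of a free edge, then
\begin{equation}\label{eq:price}
\sum_v d_B(v)\pi(v)\ge|B|\,W\qquad\text{for every }B\subseteq F.
\end{equation}

\subsection{Small stars}

The constant $\gamma_\ell$ comes from the following inequality. Put $\Gamma=\min\{1,\gamma_\ell+\ell\sqrt{2b}/n\}$.

\begin{lemma}\label{lem:blocks}
Let $\ell\ge2$, let $B_1,\dots,B_t\subseteq E(K_n)$ be disjoint sets of size at most $b$, and let $x_i(v)=n-1-\sum_{j<i}d_{B_j}(v)$. Then
\[
\sum_i\sum_v d_{B_i}(v)\,x_i(v)^{\ell-1}\le\Gamma n^{\ell+1}.
\]
\end{lemma}

\begin{proof}
The bound $n^{\ell+1}$ is clear. Put $s=\sqrt{2b}$. Choose owners in each $B_i$ by Fact~\ref{fact:own}, and arbitrarily for the other edges of $K_n$. Let $n_v$ be the number of edges owned by $v$. The function $\psi(u)=n^{\ell-1}-(n-u)_+^{\ell-1}$ is non-decreasing and $\ell n^{\ell-2}$-Lipschitz on $[0,\infty)$. By convexity, $x^{\ell-1}\le z^{\ell-1}+\psi(x-z)$ whenever $0\le z\le x\le n$.

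Fix $v$ and list its edges: those of $B_1$, then those of $B_2$, and so on, with the edges in no $B_i$ last. Within each $B_i$ put the edges with tail $v$ first. Label the list $n-1,n-2,\dots,1$. An edge of $B_i$ with label $z$ satisfies $x_i(v)-z\le s$ if $v$ is its tail, and $x_i(v)-z\le s+j-1$ if it is the $j$th edge owned by $v$. Hence
\[
\sum_i d_{B_i}(v)x_i(v)^{\ell-1}\le\frac{n^\ell}\ell+\ell sn^{\ell-1}+G(n_v),\qquad\text{where }G(y)=\int_0^y\psi(u)\,du .
\]
Any $j$ vertices own at least $\binom j2$ edges, with equality for $j=n$. Thus $(n_v)$ is majorized by $(0,1,\dots,n-1)$; this is the easy direction of Landau's theorem \cite{La}. As $G$ is convex and increasing, Karamata's inequality gives
\[
\sum_vG(n_v)\le\sum_{j=0}^{n-1}G(j)\le\int_0^n(n-u)\psi(u)\,du=\left(\frac12-\frac1{\ell+1}\right)n^{\ell+1}.
\]
Since $\frac1\ell+\frac12-\frac1{\ell+1}=\gamma_\ell$, summing over $v$ completes the proof.
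\end{proof}

\begin{lemma}\label{lem:avsmall}
Let $\ell\ge2$ and $b^\ell>\Gamma n^{\ell+1}$. Avoider can ensure that his maximum degree is less than $\ell$ after every move that he starts with $|F|\ge b$.
\end{lemma}

\begin{proof}
Avoider claims a cheapest edge for the prices $\pi(v)=(x(v)/b)^{\ell-1-d(v)}$. A vertex of degree $\ell-1$ has price $1$, so it suffices to show, by induction on the rounds, that $W<1$ whenever $|F|\ge b$. Let
\[
\Phi=\sum_{v:\,d(v)\ge1}(x(v)/b)^{\ell-d(v)}=\frac1b\sum_{v:\,d(v)\ge1}x(v)\pi(v).
\]
Suppose that $|F|\ge b$ at the start of round $t$. For $i<t$ let $B_i$ consist of $b$ of Enforcer's edges from round $i$, and let $B_t$ consist of $b$ currently free edges.

Consider a round $i<t$, with $x,d,\pi,W$ evaluated at its start. After this round, each end $v$ of Avoider's edge contributes at most $\pi(v)$ to $\Phi$. Any other vertex with $d(v)\ge1$ contributes at most $(x(v)-d_{B_i}(v))\pi(v)/b$. By \eqref{eq:price}, the increase of $\Phi$ is at most
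\[
W-\frac1b\sum_{d(v)\ge1}d_{B_i}(v)\pi(v)\le\frac1b\sum_{d(v)=0}d_{B_i}(v)\pi(v)\le b^{-\ell}\sum_vd_{B_i}(v)x_i(v)^{\ell-1}.
\]
Initially $\Phi=0$. At the start of round $t$, \eqref{eq:price} and Lemma~\ref{lem:blocks} therefore give
\[
W\le\Phi+b^{-\ell}\sum_vd_{B_t}(v)x_t(v)^{\ell-1}\le\Gamma n^{\ell+1}b^{-\ell}<1.\qedhere
\]
\end{proof}

The upper bounds in Theorem~\ref{thm:small} follow. Indeed, for $2\le\ell=o(\log n)$ the bias $b_0=\lceil(1+\eps)\beta_\ell\rceil\le2n^{3/2}$ satisfies the hypothesis of the lemma. With $\ell=k-1$ and any $b\ge b_0$, Avoider's degrees are at most $k-2$ before his last move, so he wins both games. With $\ell=k$, Fact~\ref{fact:rem} provides $b=(1+2\eps+o(1))\beta_k$ with $r\ge b_0$. For this $b$ the lemma covers all of Avoider's moves in the strict game, so $f^-_k<b$.

\subsection{Stars of logarithmic size}

Given a parameter $h>0$, put $a(v)=d(v)+x(v)/h$. Both remaining strategies of Avoider open with the following one.

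\begin{lemma}\label{lem:open}
Let $\theta>1$ be fixed and $b\ge\theta h$. Avoider can ensure that after each of his moves all vertices satisfy $a(v)\le n/h+1+O_\theta(\ln(n^2/|F|))$, where $F$ is taken just before that move.
\end{lemma}

\begin{proof}
Since $\theta>1$, there is $\rho>1$ with $\rho-1\le1-\rho^{-\theta}$. Avoider claims a cheapest edge for $\pi(v)=\rho^{a(v)}$. This adds at most $(\rho-1)W$ to the total price. Let $B$ consist of $b$ edges of Enforcer's next move. That move multiplies $\pi(v)$ by at most
\[
\rho^{-\theta d_B(v)/b}\le1-(1-\rho^{-\theta})d_B(v)/b .
\]
By \eqref{eq:price}, the total price does not increase over the round. So it is at most $n\rho^{n/h}$ at the start of every round, and \eqref{eq:price} with $B=F$ gives $W\le n^2\rho^{n/h}/|F|$. Finally, $a(v)$ grows only when $v$ is an end of Avoider's edge, and then by at most $1$.
\end{proof}

The next strategy punishes Enforcer for taking many edges at a vertex without taking nearly all of them. This produces the steps in Theorem~\ref{thm:large}(i).

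\begin{lemma}\label{lem:reply}
Let $q\ge1$ and $1\le H\le n$ be integers, and put $z=2n/H$. If $b\ge(q-1)n+H$, then Avoider can keep his maximum degree at most $\log_{q+1}n+z+O_q(\ln z)$.
\end{lemma}

\begin{proof}
We may assume $b=(q-1)n+H$. Put $h=H/2$, $R=q+1$ and $\kappa=1/(6q^2R)$. Note that $z=n/h\ge2$.

\textbf{Stage I.} While $|F|>(\kappa h/z)^2=\kappa^2n^2/z^4$, Avoider follows Lemma~\ref{lem:open} with $\theta=2$. This keeps every $a(v)$ at most $a_0=z+O_q(\ln z)$.

\textbf{Stage II.} This stage lasts while $|F|>b$ at Avoider's turn; afterwards he has at most one move. Put
\[
\pi(v)=R^{a(v)},\quad g(x)=\min\{1,x/h\}+b^{-1/2},\quad w(v)=\pi(v)g(x(v)),\quad\Phi=\sum_vw(v).
\]
Suppose that Avoider has already moved in this stage, and that some vertex $v$ lost at least $h$ free edges in Enforcer's last move but still has $x(v)\ge\sqrt{|F|}$. Then Avoider \emph{replies}: he claims a free edge $vu$ with $w(u)$ least. Otherwise he makes a \emph{greedy move}: he claims a cheapest edge.

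A \emph{phase} runs from just before one greedy move to just before the next. Let $\Phi^*$ be the largest value of $\Phi$ in Stage II. In a reply we have $w(u)\le\Phi^*/\sqrt{|F|}$. In a greedy move, \eqref{eq:price} and $x\le ng(x)$ give $W\le n\Phi^*/|F|$.

\begin{claim}\label{clm:phase}
Over a phase, $\Phi$ increases by at most $3q^2z\Phi^*\sum|F|^{-1/2}$, where the sum is over Avoider's turns in the phase.
\end{claim}

\begin{proof}
Let $F_0,\pi_0,w_0,W$ refer to the start of the phase, and put $\sigma=\sqrt{|F_0|}/h<1$. Call an increase of a degree \emph{charged} if it occurs at an end of the greedy edge or at the end $u$ of a reply. Let $\tilde w$ be the weights at the end of the phase, computed as if the charged increases had not occurred.

At the end $v$ of a reply, the increase of $a(v)$ is cancelled by Enforcer's preceding move. So, apart from charged increases, no price or weight grows over a move of Enforcer together with its reply. The final value of $\Phi$ is therefore at most
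\begin{equation}\label{eq:phase}
\sum_v\tilde w(v)+q(1+b^{-1/2})W+\sum_{\text{replies}}q\Phi^*|F|^{-1/2}.
\end{equation}

Let $B$ be Enforcer's last move in the phase. Fix $v$, let $y=d_B(v)$, and let $x$ be the final value of $x(v)$. Then
\[
w_0(v)-\tilde w(v)\ge\pi_0(v)\left(g(x+y)-R^{-y/h}g(x)\right)\ge(1-\sigma)\pi_0(v)\min\{1,y/H\}.
\]
To check the second inequality, consider three cases. If $y\ge h$, then $x<\sqrt{|F_0|}$ because no reply was made, so the bracket is at least $1-\sigma$. If $y<h\le x+y$, it is at least $1-2^{-y/h}\ge y/H$. If $x+y<h$, it is at least $y/h$.

Let $B'$ be a maximal subset of $B$ with maximum degree at most $H$. We show that $|B'|\ge qH-q^2$. This is clear if $q$ vertices have degree $H$ in $B'$. Otherwise, every edge of $B\setminus B'$ meets one of at most $q-1$ such vertices, so $|B'|\ge b-(q-1)(n-H)=qH$. Since $B'\subseteq F_0$, \eqref{eq:price} gives
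\[
\sum_v\bigl(w_0(v)-\tilde w(v)\bigr)\ge(1-\sigma)\frac{|B'|}HW\ge\left(q-q\sigma-\frac{q^2}H\right)W.
\]
Both $b^{-1/2}$ and $1/H$ are at most $\sigma$. So the first two terms of \eqref{eq:phase} exceed $\sum_vw_0(v)$ by at most $3q^2\sigma W\le3q^2z\Phi^*|F_0|^{-1/2}$.
\end{proof}

The values of $|F|$ at Avoider's turns in Stage II lie in $(b,(\kappa h/z)^2]$ and differ by more than $b$. Over the whole stage we thus have $\sum|F|^{-1/2}\le2\kappa h/(zb)\le\kappa/z$. Within an unfinished phase, the greedy move multiplies $\Phi$ by at most $R$, and the replies contribute as in \eqref{eq:phase}. The stage starts with $\Phi\le2nR^{a_0}$, so Claim~\ref{clm:phase} yields
\[
\Phi^*\le R\left(2nR^{a_0}+3q^2\kappa\Phi^*\right),\qquad\text{that is,}\qquad\Phi^*\le4nR^{a_0+1}.
\]
Just before a greedy move, the ends of its edge have price at most $n\Phi^*/b\le z\Phi^*$. Just before a reply, $\pi(u)\le\sqrt b\,w(u)\le\Phi^*$. Hence all prices stay at most $4nzR^{a_0+2}$, and the lemma follows from $d(v)\le\log_R\pi(v)$.
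\end{proof}

Applying the lemma with $q+1$ in place of $q$ and $H=\lceil\eps n\rceil$ gives the upper bound in Theorem~\ref{thm:large}(i). Applying it with $q=1$ and $H=\lceil(2+\eps)n/K\rceil$ gives the upper bound in (ii).

\subsection{The random graph range}

\begin{lemma}\label{lem:golden}
Let $1<R\le(1+\sqrt5)/2$ be fixed and $b=\Theta(n/\log n)$. Avoider can keep his maximum degree at most
\[
\frac{\ln n+(R-1)n/b}{\ln R}+o(\log n).
\]
\end{lemma}

\begin{proof}
Fix a small $\delta>0$ and put $h=(1-\delta)b\ln R/(R-1)$. While $|F|>n^{2-2\delta}$, Avoider follows Lemma~\ref{lem:open} with $\theta=(R-1)/\ln R$. This keeps every $a(v)$ at most $a_0=n/h+O_R(\delta\log n)$. Afterwards at most $n^{1-\delta}$ rounds remain.

Avoider now gives owners and tails to the free edges by Fact~\ref{fact:own}, and sets $w(v)=R^{a(v)}$. His further moves are \emph{ordinary} or \emph{exceptional}. From now on $w(v)$ is multiplied by $R^{-1/h}$ for each edge of Enforcer at $v$, and by $R$ for each ordinary edge owned by $v$. A free edge is \emph{bad} if its tail is the tail of an earlier ordinary edge, and \emph{good} otherwise. At each vertex at most $\sqrt2n^{1-\delta}+n^{1-\delta}\le3n^{1-\delta}$ edges ever become bad. Let $e(v)$ count the exceptional edges at $v$.

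\begin{description}
\item[(1)] If Enforcer's last move contained more than $\delta b$ bad edges, Avoider makes an exceptional move: he claims a cheapest free edge for $\pi(v)=n^{\delta e(v)/2}$.
\item[(2)] Otherwise he makes an ordinary move: he claims a good edge whose owner has least weight. If no good edge exists he claims any edge. The latter happens at most once, since case (1) applies ever after.
\end{description}

We first bound $e(v)$. Let $y(v)$ count the bad edges at $v$ claimed by Enforcer, and let $\Lambda=\sum_v\pi(v)(3n^{1-\delta}-y(v))\ge0$. An exceptional move of price $W$ adds at most $3n^{1-\delta/2}W\le\delta bW/2$ to $\Lambda$. Before the next exceptional move Enforcer subtracts at least $\delta bW$. So every exceptional move but the last has $W\le6n^{2-\delta}/(\delta b)\le n$, and $e(v)\le2/\delta+2$.

Each vertex is the tail of at most one ordinary edge, so it remains to bound the weights. For an ordinary move, let $A$ be the set of owners of good edges just before it and let $w$ be the weights just after it. Write $w(S)=\sum_{v\in S}w(v)$ and put
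\[
\Psi=\max\Bigl\{w(A),\ \max_{\emptyset\ne S\subsetneq A}\bigl(w(S)+(R-1)\min_Sw\bigr)\Bigr\}.
\]
Let $A'\subseteq A$, $w'$ and $\Psi'$ belong to the next ordinary move. We show that $\Psi'\le\Psi$. Let $w^-\le w$ be the weights just before that move, let $v$ own its edge, and put $\nu=w^-(v)=\min_{A'}w^-$. Then $w'(A')=w^-(A')+(R-1)\nu$.

If $A'\ne A$, the term $S=A'$ shows that $w'(A')\le\Psi$. Suppose that $A'=A$. Enforcer's last move contained at least $(1-\delta)b$ good edges, all owned by vertices of $A$. Since $R^{y/h}-1\ge y\ln R/h$, we get
\[
w(A)-w^-(A)\ge\nu(1-\delta)b\ln R/h=(R-1)\nu ,
\]
and again $w'(A')\le\Psi$.

Now let $\emptyset\ne S\subsetneq A'$. If $v\notin S$, the term of $S$ has not increased. If $v\in S$, this term is at most $w'(A')-\nu+(R-1)R\nu\le w'(A')$, because $R(R-1)\le1$. Thus $\Psi'\le\Psi$.

The first value of $\Psi$ is at most $nR^{a_0+2}$, so all weights obey this bound. Therefore $d(v)\le\log_Rw(v)+e(v)+2\le\log_Rn+a_0+O(1/\delta)$. As $\delta$ was arbitrary, the lemma follows.
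\end{proof}

We deduce the upper bound in Theorem~\ref{thm:large}(iii). We may assume that $k/\mu$ converges to some $R\ge1$. By the definition of $\mu$,
\[
\ln R-1+1/R=\lim\frac{\ln n}k\le\frac{\ln2}7<0.0991 .
\]
The left side is increasing in $R$ and exceeds $0.0992$ at $(1+\sqrt5)/2$, so $R<(1+\sqrt5)/2$. Take $b=\lceil(1+\eps)n/\mu\rceil$. If $R>1$, then $\mu=\Theta(\log n)$ and $\ln n+(R-1)\mu=(1+o(1))k\ln R$, so Avoider wins by Lemma~\ref{lem:golden}. If $R=1$, then $k=\omega(\log n)$, and he wins by Lemma~\ref{lem:open} with $\theta=1+\eps/2$ and $h=b/\theta$.

\section{Enforcer's strategies}\label{sec:enf}

Enforcer will single out edge-disjoint stars with distinct centres, called \emph{boxes}. The \emph{height} of a box is the degree $d(v)$ of its centre, and its \emph{size} is its number of free edges. Free edges in no box are \emph{junk}. To \emph{destroy} a box is to claim all its free edges; boxes not chosen for destruction are \emph{living}. By $M$ \emph{standard boxes} we mean the stars joining each of $M$ fixed centres to the other $n-M$ vertices. We assume throughout that Avoider's degrees stay below $k$, as otherwise Enforcer has won.

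\subsection{Stars of constant size}

\begin{lemma}\label{lem:enfsmall}
Fix $\ell\ge2$ and $\eps>0$. There is $\eta>0$ such that the following holds for $n\ln^2n\le b\le(1-\eps)\beta_\ell$, under both sets of rules. By claiming exactly $b$ edges per move, Enforcer can reach a turn of his at which either some $d(v)$ exceeds $\ell$, or $|F|\ge\eta b$ and some vertex has $d(v)=\ell$ and $x(v)\ge\eta n$.
\end{lemma}

\begin{proof}
Assume that no degree ever exceeds $\ell$. Fix $\delta>0$ small in terms of $\eps$ and $\ell$. Put $T=\lfloor(1-\delta)^2n^2/(2b)\rfloor$, so that $\omega(1)=T=o(n)$. Enumerate the vertices as $v_1,\dots,v_n$.

\textbf{Stage I.} Enforcer selects one edge from each of Avoider's first $T$ moves. Let $P$ be the set of ends of the edges selected so far. In his $i$th move, $i<T$, he finds the largest $c_i$ such that at most $b$ free edges lie inside $\{v_1,\dots,v_{c_i}\}\setminus P$, and claims them all. The $c_i$ are non-decreasing, and we put $c_0=0$. Since $\binom{c_i}2\le ib+\ell n+2Tn$, we have
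\[
n-c_i\ge(\alpha_i-o(1))n,\qquad\text{where }\alpha_i=1-\sqrt{2ib}/n\ge\delta .
\]
In particular $c_i<n$, so fewer than $n$ steps of the move remain. He spends them on \emph{stray} edges. These avoid $P$ and are chosen so that no vertex meets more than $\lceil n\sqrt{n/b}\,\rceil=o(n)$ of them during the stage. This is possible because there are at most $Tn$ stray edges, so only $o(n)$ vertices reach the limit, while $|P|=o(n)$ and $|F|=\Omega(n^2)$.

After Avoider's $T$th move, let the box of $v\in P$ consist of the free edges from $v$ to vertices outside $P$. Let $s_v$ be its size at this moment. Enforcer has not touched $v$ since it entered $P$, so $s_v\ge\delta n/2$. Put
\[
\lambda_v=(1-2\delta)s_v/b=o(1),\qquad\Phi=\sum_{\text{living boxes}}\lambda_v^{\ell-d(v)}.
\]
Share the term of each $v$ equally among the selected edges at $v$. Then the edge selected from move $i+1$ receives at least
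\[
\left((1-2\delta)n/b\right)^{\ell-1}\left(1+\alpha_i^{\ell-1}-o(1)\right).
\]
Indeed, an end $v$ of degree at least $2$ gives it at least $\lambda_v^{\ell-2}/\ell=\omega((n/b)^{\ell-1})$. If both ends have degree $1$, then both entered $P$ in move $i+1$, so one of them lies outside $\{v_1,\dots,v_{c_i}\}$. The box of that end has size $(1-o(1))n$, and the other box has size at least $(\alpha_i-o(1))n$. Moreover,
\[
\sum_{i=0}^{T-1}(1+\alpha_i^{\ell-1})=(1+o(1))\frac{n^2}b\int_\delta^1(1+\alpha^{\ell-1})(1-\alpha)\,d\alpha ,
\]
and the same integral over $[0,1]$ equals $\gamma_\ell$. Hence $\Phi\ge(1-O_\ell(\delta))(\beta_\ell/b)^\ell\ge1+\eps$.

\textbf{Stage II.} This stage lasts while all living boxes have height less than $\ell$. In each move Enforcer first claims junk. If the junk runs out, he destroys living boxes in increasing order of $\pi_v=\lambda_v^{\ell-1-d(v)}$, for as long as the next box fits into his move. He spreads the remaining steps, fewer than $n$, as evenly as possible over the surviving boxes.

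We show inductively that at each of his turns $\Phi\ge1+\eps$ and every living box has size at least $(1-\delta)s_v$. If this holds at a turn in Stage II, then the living boxes contain at least $b\sum\lambda_v\ge b\Phi$ free edges. So at least $\eps b$ of these edges survive the move.

If a move spreads steps and leaves $f$ free edges, then at least $f/n$ boxes survive, and each loses at most $n^2/f+1$ edges. The values of $f$ are at least $\eps b$ and differ by more than $b$. Over the whole stage a living box thus loses $O(n^2\ln n/b)=o(n)$ edges, which preserves the bound on the sizes.

Suppose that the move destroys some boxes, and let $\pi^*$ be the least $\pi_v$ among the survivors. The destroyed boxes satisfy $\sum\lambda_v\le(1-2\delta)/(1-\delta)\le1-\delta$, so $\Phi$ drops by at most $(1-\delta)\pi^*$. No junk is left, so Avoider must next play in a living box, say that of $v$. This raises $\Phi$ by at least $(1-\lambda_v)\pi_v\ge(1-\delta)\pi^*$, and the induction is complete.

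The game cannot end while Stage II lasts, so eventually a living box reaches height $\ell$. At that time its size is at least $\delta n/4$, and $|F|\ge\eps b-\ell n$.
\end{proof}

For constant $k$ we obtain the lower bounds in Theorem~\ref{thm:small}(i) and (ii) by taking $\ell=k-1$ and $b=(1-2\eps+o(1))\beta_{k-1}$. In the strict game, Fact~\ref{fact:rem} lets us choose $b$ with $r=o(n)$, and Observation~\ref{obs:win}(i) applies.

In the monotone game we choose $b$ with $kn<r\le(k+1)n$. At the turn given by the lemma, $|F|\equiv r-1-e\pmod{b+1}$, where $e\le kn$ counts Avoider's edges in excess of one per move. Since $0\le r-1-e<\eta b\le|F|$, we get $|F|>b$, and Observation~\ref{obs:win}(ii) applies.

For part (iii), the lemma with $\ell=k$ shows that Enforcer wins whenever $n\ln^2n\le b\le(1-\eps)\beta_k$. Smaller biases are covered by Corollary~\ref{cor:enf}(ii) below, with $Q=\lceil2\ln^2n\rceil$.

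\subsection{Stars of growing size}

Here Enforcer first trims the boxes so that $q$ of them fit into one move.

\begin{lemma}\label{lem:equal}
Let $q$ and $M$ be positive integers and $s=\lfloor b/q\rfloor$. Suppose that $q\le s$ and $2q<M\le\min\{s^2/n,\,n-s-k\}$. Put $\alpha=\left(\frac{n-M-s-k}{b+1}-2\right)_+$. If
\[
M(q+1)^\alpha\ge(7+r/s)(q+1)^{k-1},
\]
then Enforcer wins both games.
\end{lemma}

\begin{proof}
Note that $b+1\le q(s+1)\le(q+1)s$. Take $M$ standard boxes, and let $\Phi$ be the sum of $(q+1)^{d(v)}$ over the centres of the living boxes. We use two properties of $\Phi$.

First, consider a turn of Enforcer with $|F|\le M(s+k)+2b+1$. Suppose that so far he has destroyed nothing and has claimed exactly $b$ edges per move, junk first. Each of his moves that touched a box was followed by an edge of Avoider in a box. If Avoider has $e$ edges in boxes, then $e(b+1)\ge M(n-M)-|F|$. So the average height is at least $\alpha$, and by convexity
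\begin{equation}\label{eq:phi}
\Phi\ge M(q+1)^\alpha .
\end{equation}
Second, suppose that Enforcer destroys at most $q$ boxes of least height and leaves some free edge, but no junk. Avoider's next move raises a surviving box from some height $d$ and adds at least $q(q+1)^d$ to $\Phi$. This makes up for the loss, so \eqref{eq:phi} is preserved.

\textbf{The monotone game.} Enforcer claims exactly $b$ edges per move, first junk and then edges from boxes of size greater than $s+k$, for as long as a full move of this kind exists. Afterwards each of his moves takes any remaining junk and destroys $q$ boxes of least height. This is legal, because living boxes have size at least $s+1$.

Consider his first turn with at most $2q$ living boxes. More than $q$ are living, so $|F|>b$. By \eqref{eq:phi} one of them has height $k-1$, and Observation~\ref{obs:win}(ii) applies.

\textbf{The strict game.} In each move Enforcer claims junk and then edges from boxes of size greater than $s$. If these run out with $u>0$ steps left, he destroys $\lfloor u/s\rfloor\le q$ boxes of least height and completes the move arbitrarily.

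Let $D$ be the sum of $(s-\text{size})_+$ over the living boxes. It is zero while junk remains, and after that at most $Mn/b+1$ further rounds are played. The first move with $u>0$ increases $D$ by $u-s\lfloor u/s\rfloor<s$. Each later move of Enforcer increases it by $b-qs\le q-1$, and each move of Avoider by at most $1$. Hence $D\le s+q(Mn/b+1)\le3s$.

The game has at least two rounds, since $b+1<Ms\le\binom n2$. After Avoider's penultimate move $|F|=b+r\le2b+1$, so at most $(|F|+D)/s\le4(q+1)$ boxes are living. At this turn \eqref{eq:phi} holds: apply the first property at the turn of the first destruction, or at the present turn if there has been none. So at least $3+r/s$ living boxes have height $k-1$. They contain at least $(3+r/s)s-D\ge r$ threats, and Observation~\ref{obs:win}(i) applies.
\end{proof}

\begin{corollary}\label{cor:enf}
Fix $0<\eps<1/2$. Let $n$ be large, $k\ge3$, $Q$ a positive integer and $m=n/(b+1)$. Enforcer wins both games in each of the following cases:
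\begin{enumerate}[(i)]
\item $b\le n/4$ and $k\le\log_2n+m-2\log_2m-10$;
\item $b\le(1-\eps)Qn$ and $(Q+1)^k\le2^{-11}\eps n$;
\item $n/4\le b\le(1-\eps)Qn$, $r\le n/5$ and $(Q+1)^{k-1}\le2^{-11}\eps n$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) If $b<2\sqrt n$, then $k\le m-6$ and Observation~\ref{obs:win}(iii) applies. Otherwise $k\le b$, and we use Lemma~\ref{lem:equal} with $q=1$ and $M=\lfloor b^2/n\rfloor\ge n/(2m^2)$. Here $\alpha\ge m-5$, so $M2^\alpha\ge2^{k+4}$, while $r/s\le2$.

(ii) and (iii). If $b<n/4$, use (i) and $m-2\log_2m\ge-1$. Otherwise take $q=\lceil b/((1-\eps)n)\rceil\le Q\le\sqrt n$ and $M=\lfloor\eps n/25\rfloor$. Then $n/5\le s\le(1-\eps)n$ and $k=O(\log n)$. The factor $7+r/s$ is at most $8(q+1)$ in (ii) and at most $8$ in (iii), so Lemma~\ref{lem:equal} applies.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:small}. Let $\omega(1)=k=o(\log n)$. The choice $Q=\lfloor(1-\eps)n^{1/k}\rfloor-1$ has $Q\to\infty$ and $(Q+1)^k=o(n)$, so case (ii) gives the lower bound on $f^-_k$. For the other two thresholds take $Q=\lfloor(1-\eps)n^{1/(k-1)}\rfloor-1$, choose $b=(1-2\eps+o(1))Qn$ with $r=o(n)$ by Fact~\ref{fact:rem}, and use case (iii).

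Case (ii) with $Q=q$ gives the lower bound in Theorem~\ref{thm:large}(i). If $K\to\infty$, case (i) covers every $b$ with $b+1\le(1-\eps)n/K$. This is the general lower bound in Theorem~\ref{thm:large}(ii).

\subsection{The monotone game}

The following lemma completes the proof of Theorem~\ref{thm:large}(ii).

\begin{lemma}\label{lem:bundle}
If $K\to\infty$ and $k\le\frac32\log_2n$, then $f^{mon}_k\ge(2-o(1))n/K$.
\end{lemma}

\begin{proof}
Put $L=\lceil K+2\log_2K\rceil$, $M=\lfloor\eps n\rfloor$, $h=\lfloor(1-2\eps)n/(L+2)\rfloor$ and $b=2h$. Enforcer takes $M$ standard boxes and claims all the junk in his first move.

A \emph{bundle of type $(j,l)$}, where $j\ge0$ and $0\le l\le L$, is a rooted full binary tree whose leaves are living boxes, with two properties. Enforcer has claimed exactly $(L-l)h$ edges of each leaf, and a leaf at depth $i$ has height at least $k-j-i$. Enforcer keeps the living boxes partitioned into bundles. Initially each box is a bundle of type $(k,L)$. A living box has size at least $2h$, so destroying it is a legal move.

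Enforcer selects one edge from each move of Avoider. Suppose that it lies in a leaf of a bundle with several leaves. Then he destroys all boxes in the subtree rooted at the sibling of that leaf, and puts the leaf in the place of its parent. The type is unchanged. If instead the edge lies in a bundle with one leaf, the type changes from $(j,l)$ to $(j-1,l)$, and Enforcer has a \emph{free move}.

In a free move he may destroy a bundle. He may also \emph{merge} two bundles of the same type $(j,l)$ with $l\ge1$, by joining them under a new root and claiming $h$ edges in each leaf. The result has type $(j-1,l-1)$.

If a bundle with $j=0$ appears, Enforcer wins. He uses his next free move, if there is one, to destroy all other bundles, and this bundle eventually shrinks to one box of height at least $k$. So suppose that no such bundle appears.

Define $\phi(0,l)=1$, $\phi(j,0)=2^{-j}$ and
\[
\phi(j,l)=\tfrac13\bigl(\phi(j-1,l)+\phi(j-1,l-1)\bigr)\qquad(j,l\ge1).
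\]
Then $\phi(j,l)\le(2/3)^j$. The function $2^{j-l}\phi(j,l)$ satisfies the same recursion with coefficients $\frac23$ and $\frac13$, so by induction it is at least $\Pr(\mathrm{Bin}(j,1/3)\ge l)$. As $L\le k/3+o(\sqrt k)$, the central limit theorem gives
\[
M\phi(k,L)\ge\eps K^2/4\ge2L+1 .
\]

For $j\ge1$ let the price of a type be $\pi(j,l)=\phi(j-1,l)-\phi(j,l)$. Thus $\pi(j,0)=2^{-j}$, $\pi(1,l)=1/3$ for $l\ge1$, and $\pi$ satisfies the recursion of $\phi$ for $j\ge2$, $l\ge1$. By induction on $j$, the ratio $\rho(j,l)=\pi(j,l)/\pi(j,l-1)$ lies in $(1/2,2)$. Indeed $\rho(j,1)=\frac23(1+\rho(j-1,1))$, and for $l\ge2$ the ratio $\rho(j,l)$ lies between $\rho(j-1,l)$ and $\rho(j-1,l-1)$. It follows that $\pi(j,l)$ is smaller than $\pi(j-1,l)$ and, if $l\ge1$, than $\pi(j-1,l-1)$.

Order the types by increasing price, with ties broken in a fixed way. In a free move Enforcer looks at the first type $(j,l)$ that is present. If $l\ge1$ and two bundles have this type, he merges them. Otherwise he destroys a bundle of this type.

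Let $\Phi$ be the sum of $\phi$ over the bundles. A merge lowers $\Phi$ by exactly $\pi(j,l)$, and so does a destruction with $l=0$. Avoider restores at least this amount before the next free move. A destruction with $l\ge1$ happens at most once per type, because new bundles always have later types than the bundles they come from. These destructions cost at most $L\sum_{j\ge1}(2/3)^j=2L$ in total.

So $\Phi\ge1$ before every free move, and hence at least two bundles exist. Some bundle therefore survives every move of Enforcer, which is impossible in a finite game.
\end{proof}

\subsection{The random graph range}

For $k=\omega(\log n)$ the lower bound in Theorem~\ref{thm:large}(iii) follows from Observation~\ref{obs:win}(iii), since then $\mu\sim k$. The remaining case is the following.

\begin{lemma}\label{lem:poisson}
If $k=\Theta(\log n)$ and $b\le(1-\eps)n/\mu$, then Enforcer wins both games.
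\end{lemma}

\begin{proof}
The ratio $k/\mu$ is bounded and bounded away from $1$. We may assume that $(1+\eps)\mu<k$ and, by Observation~\ref{obs:win}(iii), that $b\ge n/(2k)$. For a small constant $p>0$ put
\[
\tau=\lceil(1+\eps/2)p(b+1)\rceil,\quad p'=\frac\tau{b+1},\quad L=\lceil(1+\eps/3)\mu/p\rceil,\quad M=\lfloor n/\ln n\rfloor .
\]
Then $L\tau\le n-M-k$. Let $X_l$ have distribution $\mathrm{Bin}(l,p)$. Stirling's formula gives
\[
-\ln\Pr(X_L=k+2)=k\ln\frac k{pL}-k+pL+O(pk)+o(k).
\]
By the definition of $\mu$, we can fix $p$ so small that $M\Pr(X_L=k+2)\ge n^{\Omega(1)}$.

Enforcer claims exactly $b$ edges per move. He performs a sequence of operations, each starting as soon as the previous one ends, even in the middle of a move. He takes $M$ standard boxes and begins by clearing the junk. A living box has a \emph{state} $(j,l)$. Here $j=k+1-d(v)\ge2$ for its centre $v$, and $l$ is a counter, initially $L$. Between operations the box will have size at least $l\tau$.

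If some living box has $j\le p'l$, Enforcer wins by claiming all edges outside it first. Avoider then gets at least $l\tau/(b+1)-1\ge j-1$ further edges in it. So assume that $j>p'l$ always holds. Define the value and the price of a state by
\[
\phi(j,l)=\mathbb E(X_l-j)_+,\qquad\pi(j,l)=\Pr(X_{l-1}\ge j),
\]
and let $\Phi$ be the total value of the living boxes. We have
\begin{equation}\label{eq:binom}
\phi(j,l)-\phi(j,l-1)=p\,\pi(j,l),\qquad\phi(j-1,l)-\phi(j,l)=\Pr(X_l\ge j).
\end{equation}
For $i\ge j>p'l$ we have $\Pr(X_{l-1}=i+1)\le(p/p')\Pr(X_{l-1}=i)$. Summing a geometric series gives $\phi(j,l-1)\le(2/\eps)\pi(j,l)$. So every living box satisfies $\phi\le C\pi$, where $C=1+2/\eps$.

Enforcer uses two operations. One is to destroy a set of boxes, which leave $\Phi$ at once. The other is to \emph{lower} a set $G$ of boxes that share a state, whose price $\pi>0$ is least among the living boxes. To do this he decreases their counters by $1$, marks $\tau$ free edges in each, and claims marked edges until none is free. Since $\pi>0$ implies $l>j$, counters stay positive.

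During a lowering Avoider claims at least $p'|G|-1$ edges, all in living boxes. By \eqref{eq:binom}, each of them adds at least $\pi$ to $\Phi$, while the change of counters costs $p|G|\pi$. Put $c=\eps p/8$ and $P_0=\lceil4/(\eps p)\rceil$. If $|G|\ge P_0$, the lowering therefore increases $\Phi$ by at least $2c|G|\pi$.

Order the states by increasing price, breaking ties first by decreasing $j$ and then in a fixed way. Avoider's edges can only move boxes to later states. Enforcer plays in \emph{cycles}, using a large constant $P\ge P_0$. At the start of a cycle let $(j^*,l^*)$ be the first occupied state and $\pi^*$ its price. If fewer than $P$ boxes have this state, he destroys them, and the cycle is called \emph{short}.

Otherwise he declares $P$ of them \emph{active} and gives each an account, initially $0$. After every operation, boxes in states later than $(j^*,l^*)$ cease to be active. While active boxes exist, let $G$ be the set of those in the earliest state, let $\pi\le\pi^*$ be their price, and apply the first suitable rule below.
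\begin{description}
\item[(1)] If some boxes of $G$ have account at least $C\pi$, destroy these boxes.
\item[(2)] If $|G|<P_0$, destroy $G$.
\item[(3)] Lower $G$, and add $c\pi$ to the account of each of its boxes.
\end{description}

\begin{claim}\label{clm:cycle}
If $P$ is a large enough constant, then $\Phi$ does not decrease over a cycle that is not short.
\end{claim}

\begin{proof}
If $\pi^*=0$, the active boxes are destroyed at no cost. Otherwise the cycle starts by lowering all $P$ boxes, which sets their accounts to $c\pi^*$. A box is lowered only when its account is below $C\pi\le C\pi^*$, and the account is then multiplied by at least $1+c/C$. So each box is lowered at most $T$ times in the cycle, where $T$ depends only on $c$ and $C$.

An active box thus has a state $(j^*-i,l^*-t)$ with $0\le t\le T$. Also $0\le i\le T$, since for $i>t$ this state has price at least $\pi^*$ and is later than $(j^*,l^*)$.

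Let $E_t$ count the uses of rules (2) and (3) at counter $l^*-t$. Each use removes all active boxes with this counter and the least occupied $i$. Avoider can only increase $i$, and new boxes reach this counter only through rule (3) at counter $l^*-t+1$. Hence $E_0=1$ and $E_t\le(T+1)E_{t-1}$. So rule (2) is used at most $E$ times, for a constant $E$ independent of $P$.

Half of the guaranteed gain from each lowering covers the accounts, and these pay for all losses under rule (1). The other half of the gain from the first lowering is $cP\pi^*$. It pays for rule (2) provided that $cP\ge EP_0C$.
\end{proof}

After a cycle, all surviving boxes that were active in it are in states later than $(j^*,l^*)$. So from one cycle to the next the first occupied state never moves backwards, and each state gives at most one short cycle. There are $O(\log^2n)$ states, and a short cycle costs at most $PC$. By Claim~\ref{clm:cycle}, after every cycle
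\[
\Phi\ge M\Pr(X_L=k+2)-O(\log^2n)>0 .
\]
Thus a living box always remains and another cycle begins. Every cycle uses up an edge, so this is a contradiction.
\end{proof}

\section{The order of magnitude for every $k$}\label{sec:order}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
It suffices to show that every sequence of pairs $(n,k)$ with $n\to\infty$ has a subsequence along which the estimates hold. If $k=o(\log n)$, use Theorem~\ref{thm:small}. Otherwise we may assume $k=\Omega(\log n)$, so that both numerators are $\Theta(n)$.

Suppose that $K$ is bounded above. By Lemma~\ref{lem:avsmall} with $\ell=k-1$, Avoider wins for all $b>n^{k/(k-1)}$. By Corollary~\ref{cor:enf}(i), Enforcer wins for all $b\le cn$, for some constant $c>0$.

If $K\to\infty$ and $k=o(n)$, use Theorem~\ref{thm:large}(ii). Finally, if $k=\Theta(n)$, the thresholds are $O(1)$ by Lemma~\ref{lem:reply}, and at least $1$ by Observation~\ref{obs:win}(iii).
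\end{proof}

\section{Concluding remarks and open problems}\label{sec:rem}

Hefetz et al.\ \cite{HKSS} asked how the monotone $H$-game is related to the strict game for $H$ with an edge removed. For stars, \cite{stars} showed that $f^{mon}_{k+1}$ and $f^-_k$ have the same order. By Theorem~\ref{thm:small} they are asymptotically equal for $3\le k=o(\log n)$. Corollary~\ref{cor:order} also shows where the two strict thresholds separate. It gives $f^+_k/f^-_k=\Theta(n^{1/(k(k-1))})$, so $f^-_k=o(f^+_k)$ exactly when $k=o(\sqrt{\log n})$.

For $k=o(n)$ there are two situations in which we know the order of the thresholds but not their leading constants. The first is when $k$ stays within a bounded distance of $\log_qn$ for a fixed integer $q\ge2$, that is, at the jumps between the steps of Theorem~\ref{thm:large}(i). The second is $\log_2n<k<7\log_2n$ for the strict thresholds, and $\frac32\log_2n<k<7\log_2n$ for the monotone one. There our bounds differ by a factor of at most $2+o(1)$ once $K\to\infty$.

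The number $7$ comes from the condition $R(R-1)\le1$ in Lemma~\ref{lem:golden}, and we do not claim that it is optimal. It would be interesting to find the least $c$ such that the random graph prediction is asymptotically correct for all $c\log_2n\le k=o(n)$, and to decide whether $c$ is the same under the two sets of rules.

\end{document}
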